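\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathcal{H}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}(V_2)}
\newcommand{\bd}{\partial}

\title[Stable Subgroups via a Tree]{Stable Subgroups of the Genus Two Handlebody Group via a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Chesser's theorem that the stable subgroups of the genus two handlebody group are exactly the finitely generated subgroups whose orbit maps to the disk graph are quasi-isometric embeddings. We show that each of these two conditions holds precisely when every meridian has finite stabilizer in the subgroup. The argument takes place in the tree of pairs and triples of non-separating meridians, whose properties we prove directly. It uses neither cube complexes nor hierarchical hyperbolicity.
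\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

In a hyperbolic group, quasi-geodesics with common endpoints on a quasiconvex subgroup stay close to that subgroup and to each other. Durham and Taylor \cite{DT} turned this behavior into the definition of a \emph{stable} subgroup of an arbitrary finitely generated group. They proved that the stable subgroups of a surface mapping class group are the convex cocompact ones. By work of Hamenst\"adt \cite{Ham} and Kent--Leininger \cite{KL}, these are the subgroups that quasi-isometrically embed in the curve graph.

Chesser \cite[Theorem 1.1]{Che} found the counterpart of this result for the mapping class group $\hh$ of a genus two handlebody $V_2$. Her theorem is the equivalence of (1) and (2) below. The purpose of this paper is to give a simpler proof of it, which passes through the additional condition (3).

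\begin{theorem}\label{thm:main}
For a finitely generated subgroup $G\leq\hh$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is stable in $\hh$.
\item Every orbit map from $G$ to the disk graph $\D$ is a quasi-isometric embedding.
\item The stabilizer in $G$ of every meridian is finite.
\end{enumerate}
\end{theorem}

Stability is detected by a single hyperbolic space for several other families of groups.
\begin{enumerate}
\item For right-angled Artin groups, Koberda, Mangahas, and Taylor \cite{KMT} use the extension graph. They also give a criterion on individual elements, of which condition (3) is an analogue.
\item For hierarchically hyperbolic groups, Abbott, Behrstock, and Durham \cite{ABD} use the top level space of a suitable hierarchical structure.
\item For groups acting geometrically on $\operatorname{CAT}(0)$ cube complexes, Genevois \cite[Theorem 6.63]{Gen} uses an auxiliary hyperbolic metric on the complex.
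\end{enumerate}

\subsection{Methodology}

The proof in \cite{Che} starts from the $\operatorname{CAT}(0)$ cube complex that Hamenst\"adt and Hensel \cite{HH} built over a tree of pants decompositions. It classifies the hyperplanes, constructs a factor system, identifies the factored contact graph with the disk graph up to quasi-isometry, and applies \cite{ABD}. Chesser and Leininger \cite{CL} later worked directly in the tree to prove (2) for finitely generated, purely pseudo-Anosov subgroups. To conclude that these subgroups are stable in $\hh$, they appeal to \cite{Che}.

We show that the tree suffices for the whole theorem. That (1) and (2) each imply (3) is straightforward. If (3) holds, then $G$ acts properly and cocompactly on a subtree $Y$, and a pigeonhole argument bounds the number of vertices of $Y$ that contain any one meridian. We use this bound twice.
\begin{itemize}
\item A path of length $n$ in the disk graph can account for only linearly many vertices of $Y$. This gives (2).
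\item Pants decompositions far apart in $Y$ share no curve, so their common stabilizer in $\hh$ is finite. This forces the projection $\hh\to Y$ to contract far from $G$, and gives (1).
\end{itemize}
Apart from standard facts recalled in Section \ref{sec:back}, everything is proved here, including that the tree is a tree. We use no result of \cite{Che}, \cite{CL}, or \cite{HH}, and we do not need to know that the disk graph is hyperbolic. The hierarchical hyperbolicity of $\hh$, which is a further theorem of \cite{Che}, is bypassed and is not reproved.

\subsection{Outline of the paper}

Section \ref{sec:back} collects background, and Section \ref{sec:tree} constructs the tree. Section \ref{sec:orbit} shows that (3) implies (2). Section \ref{sec:stable} shows that (3) is equivalent to (1), and completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:app} and \ref{sec:higher} give two consequences and comment on higher genus.

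\subsection{Acknowledgements}

Several of the ingredients are due to others. The tree is that of Cho and McCullough \cite{CM}, and is closely related to the tree of \cite[Theorem 5.15]{HH}. The connectedness of the subtrees $\T(\alpha)$ corresponds to \cite[Corollary 5.18]{HH} and \cite[Lemma 3.1]{Che}. Our proof of these facts is a condensed form of the analysis of waves by Masur \cite{Mas} and Hamenst\"adt--Hensel \cite[Section 4]{HH}. Section \ref{sec:orbit} streamlines the argument of \cite[Section 2.2]{CL}, with condition (3) in place of their pseudo-Anosov hypothesis. The idea of deriving stability from a finiteness condition on stabilizers along a subspace comes from Sisto \cite{Sis} and Abbott--Manning \cite{AM}; see also \cite{NTY} for graph manifold groups. Our contribution is the observation that the pigeonhole bound supplies this finiteness condition in the tree itself, where the deduction of stability is short.

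%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:back}

\subsection{The handlebody group and the disk graph}\label{subsec:handle}

General references for this subsection are \cite{FM} and \cite{Hen}. The group $\hh$ of isotopy classes of orientation preserving homeomorphisms of $V_2$ is finitely generated. It embeds in the mapping class group of $\bd V_2$, so it is virtually torsion free \cite[Theorem 6.9]{FM}.

A \emph{curve} is an essential simple closed curve on $\bd V_2$, up to isotopy. We represent curves by geodesics in a fixed hyperbolic metric, so that all curves and arcs below are in minimal position. A \emph{meridian} is a curve that bounds a disk in $V_2$. Disjoint meridians bound disjoint disks, and any two meridians have algebraic intersection number zero. The Dehn twist $T_\alpha$ about a meridian $\alpha$ lies in $\hh$ and commutes with every element fixing $\alpha$. The \emph{disk graph} $\D$ has the meridians as vertices, with edges joining disjoint meridians. It is connected, so any two orbit maps of a subgroup to $\D$ are a bounded distance apart.

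By a \emph{pair} or a \emph{triple} we mean a set of two or three distinct, pairwise disjoint, non-separating meridians. Cutting $V_2$ along disks bounded by a pair gives a ball. Hence cutting $\bd V_2$ along a pair gives a four-holed sphere, in which every curve is a meridian. A triple is a pants decomposition in which \emph{each} of the two pairs of pants is bounded by all three curves. Every non-separating meridian belongs to a triple.

\begin{lemma}\label{lem:fill}
If two triples have no curve in common, then only finitely many elements of $\hh$ preserve both.
\end{lemma}
\begin{proof}
A curve that does not cross a pants decomposition belongs to it, so the two triples together fill $\bd V_2$. By the Alexander method \cite[Section 2.3]{FM}, their common stabilizer is finite.
\end{proof}

\subsection{Waves}

Let $v$ be a pair or a triple, and let $B$ be a triple. If $B$ crosses $v$, then cutting $\bd V_2$ along $v$ divides the crossing curves of $B$ into essential arcs. Such an arc is a \emph{wave} if its endpoints lie on the same boundary component of the cut surface. The next two lemmas are classical.

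\begin{lemma}\label{lem:wave}
If $B$ crosses $v$, then $B$ has a wave with respect to $v$.
\end{lemma}
\begin{proof}
Map $V_2$ onto the graph dual to disjoint disks bounded by $v$. A meridian crossing $v$ maps to a closed edge path of positive length that is null-homotopic. Read cyclically, this path must backtrack, and a backtrack is a wave.
\end{proof}

\begin{lemma}\label{lem:pants}
Consider finitely many disjoint essential arcs in a pair of pants with boundary components $a_1,a_2,a_3$, and let $n_j$ be the number of endpoints on $a_j$. Then some arc joins $a_1$ to itself if and only if $n_1>n_2+n_3$. In this case every arc has an endpoint on $a_1$.
\end{lemma}
\begin{proof}
An essential arc from $a_1$ to itself cuts the pants into two annuli, one containing $a_2$ and the other $a_3$. Every essential arc disjoint from it must then have an endpoint on $a_1$, so $n_1\geq n_2+n_3+2$. If no arc joins $a_1$ to itself, then $n_1\leq n_2+n_3$.
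\end{proof}

\subsection{Coarse geometry and stability}

Let $\Gamma$ be a group with the word metric $d$ of an arbitrary finite generating set, and write $|x|=d(1,x)$. For an integer $K\geq1$, a \emph{$K$-quasi-geodesic} is a sequence $x_0,\dots,x_n$ with
\[
\tfrac1K|i-j|-K\leq d(x_i,x_j)\leq K|i-j| \quad\text{for all } i,j.
\]
Quasi-geodesics defined on real intervals reduce to these by sampling at unit times. A finitely generated subgroup $G\leq\Gamma$ is \emph{stable} if it is undistorted and, for each $K$, there is a bound on the Hausdorff distance between any two $K$-quasi-geodesics with the same endpoints in $G$.

We use the following standard facts.
\begin{itemize}
\item If a group acts properly and cocompactly on a connected, locally finite graph, then its orbit maps are quasi-isometries \cite[I.8.19]{BH}.
\item In a tree, $K$-quasi-geodesics with the same endpoints are at Hausdorff distance bounded in terms of $K$ \cite[III.H.1.7]{BH}.
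\item Stable subgroups are hyperbolic \cite[Lemma 3.3]{DT}, and cyclic subgroups of hyperbolic groups are undistorted \cite[III.$\Gamma$.3.10]{BH}.
\end{itemize}
The following lemma is also well known, and we include its proof for completeness.

\begin{lemma}\label{lem:centralizer}
If $g$ is an infinite order element of a stable subgroup of $\Gamma$, then $\langle g\rangle$ has finite index in the centralizer of $g$ in $\Gamma$.
\end{lemma}
\begin{proof}
Since $\langle g\rangle$ is undistorted in $\Gamma$, there is an integer $\lambda\geq|g|$ with $|k|\leq\lambda|g^k|$ for all $k\in\Z$. Let $c$ commute with $g$ and be a shortest element of the coset $c\langle g\rangle$. Choose a geodesic $1=c_0,\dots,c_\ell=c$ and an integer $n\geq4\lambda\ell$. We claim that
\[
c_0,\dots,c_\ell=c,\ \ cg,\dots,cg^n=g^nc_\ell,\ \ g^nc_{\ell-1},\dots,g^nc_0
\]
is a $3\lambda$-quasi-geodesic. Consecutive terms are at most $\lambda$ apart, and each of the three sides is a $\lambda$-quasi-geodesic, so it remains to compare terms on different sides.

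For $k\in\Z$, put $e=d(c_i,cg^k)$. The choice of $c$ gives $e\geq|cg^k|-i\geq\ell-i$. Hence $|k|\leq\lambda\,d(c,cg^k)\leq2\lambda e$, and so $(\ell-i)+|k|\leq3\lambda e$. This handles the first and second sides, and after translating by $g^{-n}$ it handles the second and third. Terms on the first and third sides are at distance at least $n/\lambda-2\ell\geq n/(2\lambda)$, while their indices differ by at most $n+2\ell\leq 3n/2$. The claim follows.

The sequence $1,g,\dots,g^n$ is a $\lambda$-quasi-geodesic with the same endpoints. By stability, $d(c,\langle g\rangle)\leq D$ for some $D$ independent of $c$. Thus every coset of $\langle g\rangle$ in the centralizer meets the ball of radius $D$, which is finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Tree for \texorpdfstring{$\hh$}{H2}}\label{sec:tree}

Let $\T$ be the bipartite graph whose vertices are the pairs and the triples, with each triple joined to the three pairs it contains. The group $\hh$ acts on $\T$. For a non-separating meridian $\alpha$, let $\T(\alpha)$ be the subgraph spanned by the vertices containing $\alpha$.

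\begin{prop}\label{prop:tree}
The graph $\T$ is a tree, and each $\T(\alpha)$ is a subtree.
\end{prop}
\begin{proof}
Fix a triple $B$, and let the \emph{weight} of a curve be its total geometric intersection number with $B$. Call a curve of a triple \emph{dominant} if its weight exceeds the sum of the other two weights. The triple $B$ has no dominant curve. Every other triple crosses $B$, so by Lemmas \ref{lem:wave} and \ref{lem:pants} it has a dominant curve, necessarily unique.

Orient the edge between a pair $Z$ and a triple $P=Z\cup\{\gamma\}$ from $P$ to $Z$ if $\gamma$ is dominant in $P$, and from $Z$ to $P$ otherwise. Then $B$ has no outgoing edge, and every other triple has exactly one. We claim that every pair $Z=\{\alpha_1,\alpha_2\}$ also has exactly one.

If $Z\subset B$, then both curves of $Z$ have weight zero. The third curve is therefore dominant in every triple containing $Z$ other than $B$, and the only outgoing edge leads to $B$.

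Suppose $Z\not\subset B$, so that $B$ crosses $Z$. Let $S$ be the four-holed sphere obtained by cutting along $Z$, with boundary components $\alpha_1^\pm,\alpha_2^\pm$. By Lemma \ref{lem:wave}, $B$ has a wave $b\subset S$, say with endpoints on $\alpha_1^+$. It cuts $S$ into an annulus and a pair of pants, so exactly one non-peripheral curve $\gamma\subset S$ is disjoint from $b$.

\emph{Existence.} The component of $S-\gamma$ containing $b$ is a pair of pants bounded by $\alpha_1^+$, $\gamma$, and a third curve. By Lemma \ref{lem:pants}, the weight of $\alpha_1$ exceeds the sum of the weights of the other two. In particular the third curve is not $\alpha_1^-$, so it is a side of $\alpha_2$, and the meridian $\gamma$ is non-separating. Thus $Z\cup\{\gamma\}$ is a triple in which $\alpha_1$ is dominant, and there is an edge from $Z$ to it.

\emph{Uniqueness.} Suppose there is an edge from $Z$ to $P'=Z\cup\{\gamma'\}$. Since $P'\neq B$, some $\alpha_j$ is dominant in $P'$. By Lemma \ref{lem:pants}, in both pairs of pants of $P'$ every arc of $B$ has an endpoint on $\alpha_j$. Hence an arc of $B$ in $S$ that crosses $\gamma'$ runs from $\alpha_j^+$ to $\alpha_j^-$, and is not a wave. So $b$ is disjoint from $\gamma'$, and $\gamma'=\gamma$. This proves the claim.

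Now consider a directed path $P\to Z\to P'$. Either $P'=B$ or the dominant curve of $P'$ lies in $Z$. In both cases the largest weight in $P'$ is attained in $Z$, so it is smaller than the weight of the dominant curve of $P$. Thus there are no directed cycles, and following outgoing edges from any vertex leads to $B$. In particular $\T$ is connected. As no vertex has two outgoing edges, an embedded cycle in $\T$ would be directed. Therefore $\T$ is a tree.

Finally, given $\alpha$, choose $B$ to contain it. Then $\alpha$ has weight zero and is never dominant, so no directed edge leads out of $\T(\alpha)$. Every vertex of $\T(\alpha)$ is therefore joined to $B$ within $\T(\alpha)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Orbit Map to the Disk Graph}\label{sec:orbit}

In this section and in Section \ref{subsec:contract}, $G\leq\hh$ is a finitely generated subgroup in which the stabilizer $G_\alpha$ of every meridian $\alpha$ is finite.

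Fix a triple $o$. Let $Y\subset\T$ be the union of the $G$-translates of the segments $[o,so]$, where $s$ ranges over a finite generating set of $G$ containing $1$. Then $Y$ is a $G$-invariant subtree with finitely many orbits of vertices and edges. The stabilizer in $G$ of a vertex is finite, because a finite index subgroup of it fixes a meridian. Hence $Y$ is locally finite, and
\begin{equation}\label{eq:SM}
g\mapsto go \ \text{ is a quasi-isometry } G\to Y.
\end{equation}

\begin{lemma}\label{lem:pigeon}
There is an even integer $N>0$ such that each subtree $\T(\alpha)$ contains at most $N$ vertices of $Y$.
\end{lemma}
\begin{proof}
Consider all $(v,\alpha)$ with $v$ a vertex of $Y$ and $\alpha\in v$. A vertex contains at most three curves, so these fall into finitely many $G$-orbits, represented by $(v_1,\alpha_1),\dots,(v_k,\alpha_k)$. Each vertex of $Y\cap\T(\alpha)$ has the form $gv_j$ for some $j$ and some $g\in G$ with $g\alpha_j=\alpha$. For given $\alpha$ and $j$ there are at most $|G_{\alpha_j}|$ such $g$. So any even $N\geq\sum_j|G_{\alpha_j}|$ will do.
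\end{proof}

\begin{prop}\label{prop:orbit}
Every orbit map $G\to\D$ is a quasi-isometric embedding.
\end{prop}
\begin{proof}
Orbit maps are Lipschitz, so it suffices to prove the lower bound for the orbit of one curve $\alpha\in o$. Let $g\in G$, and let $\alpha=\alpha_0,\dots,\alpha_n=g\alpha$ be a geodesic in $\D$.

No $\alpha_i$ is separating. Otherwise $0<i<n$, and the intersecting curves $\alpha_{i-1}$ and $\alpha_{i+1}$ lie in the same one-holed torus bounded by $\alpha_i$. Intersecting curves in a one-holed torus have non-zero algebraic intersection number, which is impossible for meridians.

Consequently $\{\alpha_{i-1},\alpha_i\}$ is a vertex of both $\T(\alpha_{i-1})$ and $\T(\alpha_i)$. The union $\T(\alpha_0)\cup\dots\cup\T(\alpha_n)$ is thus connected. It contains $o$ and $go$, so it contains the segment $[o,go]\subset Y$. Lemma \ref{lem:pigeon} gives
\[
d_\T(o,go)\leq N(n+1)=N\,d_{\D}(\alpha,g\alpha)+N,
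\]
and the lower bound follows from \eqref{eq:SM}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability is Equivalent to Finite Meridian Stabilizers}\label{sec:stable}

\subsection{Projecting to the subtree}\label{subsec:contract}

Let $d$ be a word metric on $\hh$, and write $\mathcal N_R(G)$ for the closed $R$-neighborhood of $G$. For $x\in\hh$, let $p(x)$ be the vertex of $Y$ closest to $xo$. Note that $p(g)=go$ for $g\in G$. Closest point projection in a tree does not increase distances, so there is an integer $A\geq1$ with
\begin{equation}\label{eq:lip}
d_\T(p(x),p(y))\leq A\,d(x,y)\quad\text{for all }x,y\in\hh.
\end{equation}
Together with \eqref{eq:SM}, this shows that $G$ is undistorted in $\hh$. By \eqref{eq:SM} we may also enlarge $A$ so that $d(g,h)\leq A\,d_\T(go,ho)+A$ for all $g,h\in G$. The triangle inequality and \eqref{eq:lip} then give
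\begin{equation}\label{eq:near}
d(x,y)\leq A\,d_\T(p(x),p(y))+E(R)\quad\text{for all }x,y\in\mathcal N_R(G),
\end{equation}
where $E(R)=2R+2A^2R+A$.

The next lemma is the heart of the proof. It is essential that the bound $N$, taken from Lemma \ref{lem:pigeon}, does not depend on $r$.

\begin{lemma}\label{lem:contract}
For every $r\geq0$ there is $R\geq0$ with the following property. If $x,y\in\hh$ satisfy $d(x,y)\leq r$ and $x\notin\mathcal N_R(G)$, then $d_\T(p(x),p(y))\leq N$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of segments of length $N$ in $Y$ whose endpoints are triples. Such a segment has $N+1$ vertices, so by Lemma \ref{lem:pigeon} it lies in no $\T(\alpha)$. Since each $\T(\alpha)$ is a subtree, the two endpoints have no curve in common. By Lemma \ref{lem:fill}, every segment in $\Sigma$ has finite stabilizer in $\hh$.

As $Y$ is locally finite and cocompact, $\Sigma$ consists of finitely many $G$-orbits, represented by $\sigma_1,\dots,\sigma_s$. Let $W$ be the finite subtree of $\T$ formed by the segments $[o,zo]$ with $z\in\hh$ and $|z|\leq r$. There are finitely many segments in $W$, and each $\sigma_j$ has finite stabilizer, so the set
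\[
F=\{f\in\hh : f\sigma_j\subset W\text{ for some }j\}
\]
is finite. Choose $R$ with $|f|\leq R$ for all $f\in F$.

Suppose that $d(x,y)\leq r$ and $d_\T(p(x),p(y))>N$. Since $xo$ and $yo$ have distinct projections to the subtree $Y$, the segment $[xo,yo]$ contains $[p(x),p(y)]$. The latter has length at least $N+1$, its vertices alternate between pairs and triples, and $N$ is even. So it contains a member of $\Sigma$, say $g\sigma_j$ with $g\in G$. Then
\[
x^{-1}g\,\sigma_j\subset[o,x^{-1}yo]\subset W.
\]
Hence $x^{-1}g\in F$, and $d(x,g)\leq R$.
\end{proof}

What remains is the usual passage from contraction to stability.

\begin{prop}\label{prop:stable}
$G$ is stable in $\hh$.
\end{prop}
\begin{proof}
We have already seen that $G$ is undistorted. Fix $K$, put $m=2KAN$, and let $R$ be given by Lemma \ref{lem:contract} for $r=Km$. Let $x_0,\dots,x_n$ be a $K$-quasi-geodesic with endpoints in $G$.

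Suppose that $a<b$, that $x_a,x_b\in\mathcal N_R(G)$, and that $x_i\notin\mathcal N_R(G)$ for $a<i<b$. We bound $\ell=b-a$. If $\ell>m$, divide $[a,b]$ into $\lceil\ell/m\rceil\geq2$ integer intervals of length at most $m$. Each has an endpoint strictly between $a$ and $b$, so Lemma \ref{lem:contract} gives $d_\T(p(x_a),p(x_b))\leq N(\ell/m+1)$. By \eqref{eq:near},
\[
\frac{\ell}{K}-K\leq d(x_a,x_b)\leq AN\Big(\frac{\ell}{m}+1\Big)+E(R)=\frac{\ell}{2K}+AN+E(R).
\]
Thus $\ell\leq\ell_0:=2K(K+AN+E(R))$, and this bound also holds if $\ell\leq m$. The whole quasi-geodesic therefore lies in $\mathcal N_{R'}(G)$, where $R'=R+K\ell_0$.

By \eqref{eq:lip} and \eqref{eq:near}, the restriction of $p$ to $\mathcal N_{R'}(G)$ is a quasi-isometric embedding into $\T$. So two $K$-quasi-geodesics with the same endpoints in $G$ project to uniform quasi-geodesics with the same endpoints in a tree. The projections are at uniformly bounded Hausdorff distance. By \eqref{eq:near}, applied with $R'$, so are the original quasi-geodesics.
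\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:orbit} and \ref{prop:stable} show that (3) implies (2) and (1).

Assume (2), and let $\alpha$ be a meridian. The orbit map based at $\alpha$ is constant on $G_\alpha$. So $G_\alpha$ is bounded in the word metric of $G$, and hence finite. Thus (2) implies (3).

Assume (1), and suppose that some $G_\alpha$ is infinite. Since $\hh$ is virtually torsion free, $G_\alpha$ contains an element $g$ of infinite order. The twist $T_\alpha$ commutes with $g$, so Lemma \ref{lem:centralizer} gives $T_\alpha^k\in\langle g\rangle\leq G$ for some $k\geq1$. Applying the lemma again, now to $T_\alpha^k$, shows that the centralizer of $T_\alpha^k$ in $\hh$ is virtually cyclic. But this centralizer contains $\langle T_\alpha,T_\beta\rangle\cong\Z^2$, where $\beta\neq\alpha$ is any meridian disjoint from $\alpha$. This contradiction shows that (1) implies (3).
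\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sec:app}

The following corollary was obtained in \cite[Section 6]{Che} by showing that $\D$ is a quasi-tree.

\begin{cor}
Every stable subgroup of $\hh$ is virtually free.
\end{cor}
\begin{proof}
By condition (3), a torsion free subgroup of finite index acts freely on the tree $\T$.
\end{proof}

Condition (3) also lets us test stability one element at a time, as in \cite{KMT}. An element is \emph{loxodromic} on $\D$ if the cyclic group it generates is infinite and has quasi-isometrically embedded orbits.

\begin{cor}
A finitely generated subgroup $G\leq\hh$ is stable if and only if each of its infinite order elements is loxodromic on $\D$.
\end{cor}
\begin{proof}
If $G$ is stable, then its cyclic subgroups satisfy (3), and hence (2). Conversely, a loxodromic element fixes no meridian. Under the stated condition each $G_\alpha$ is therefore a torsion subgroup of a virtually torsion free group, and so is finite.
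\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion of Higher Genus}\label{sec:higher}

The proofs that (1) and (2) imply (3) work in every genus at least two. The reverse implications rest on Proposition \ref{prop:tree}, whose proof uses that both pairs of pants of a triple are bounded by the same three curves. This is special to genus two, and some such restriction is necessary. In each genus at least three, Chesser \cite[Section 7]{Che} constructs a cyclic subgroup that satisfies (2), and hence (3), but is not stable.

\end{document}
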